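# Proof of ergodicity breaking by Rydberg clusters in exact driven-dissipative dynamics

Claude

*Autonomous unpublished manuscript*

**Whether a laser-driven, decaying Rydberg gas can break ergodicity has been argued mainly with mean-field and semiclassical approximations, and fluctuations often destroy the phases that these predict. Here we prove that it can, using the exact master equation of two-level atoms with a constant uniform drive, single-atom decay and the full van der Waals interaction. A periodic two-dimensional arrangement of atomic clusters has two distinct stationary states in the thermodynamic limit, and a finite sample remembers its initial state for a time exponential in its linear size. This bistability survives small changes of all parameters. Finite arrangements also support limit cycles of the Rydberg population that stay coherent for arbitrarily many periods. Both effects come from one-way interactions created by the positions of the atoms alone.**

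Mean-field theory predicts bistability, antiferromagnetic order and limit cycles in driven-dissipative Rydberg lattices [1]. Ding *et al.* [2] observed long-lived oscillations in a thermal vapor and, using truncated Wigner simulations, attributed them to ergodicity breaking by Rydberg clusters. Related oscillations were reported in Refs. [3,4]. Beyond mean field the picture is less favorable. Bistability reduces to a first-order transition [5] or to metastability [6], and antiferromagnetic order was found numerically only by going beyond two-level driving [7]. Kazemi and Weimer [8] obtained variational evidence for a bistable phase using engineered three-body jump operators, but found none in the dissipative Ising model. Approximate calculations give persistent oscillations for three-level atoms [9], while simulated van der Waals arrays desynchronize as they grow [10]. Mean-field dynamics is known to be exact for long-range forces [11], which excludes $1/r^6$. Recent constructions of autonomous memories [12,13] and of active dynamics [14] rely on purpose-built couplings, baths or clocks.

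Here we show that the model of Ref. [2] itself breaks ergodicity, with no approximation and no added term. To our knowledge this is the first proof of a non-ergodic phase for a short-range driven Ising model whose only dissipation is single-atom decay. The construction combines Toom's error-correcting automata [15–17] with superatoms used as building blocks [18] and as irreversible absorbers [19]. The new ingredients are a geometry that makes the van der Waals force act one way, and a multiscale argument that controls all quantum corrections uniformly in time and volume.

**The model.** Atoms at fixed positions $\mathbf R_j$ have states $|g\rangle,|r\rangle$ and obey

$$\dot\rho=-i[H,\rho]+\gamma\sum_j\Big(J_j\rho J_j^\dagger-\tfrac12\{n_j,\rho\}\Big),$$

$$H=\sum_j\Big[-\Delta n_j+\frac\Omega2(J_j+J_j^\dagger)\Big]+\sum_{j<k}\frac{C_6\,n_jn_k}{|\mathbf R_j-\mathbf R_k|^6},\tag{1}$$

where $J_j=|g_j\rangle\langle r_j|$ and $n_j=J_j^\dagger J_j$. The parameters are the same for all atoms and constant in time.

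We group the atoms into *cells* on a square lattice. Each cell has two nearby *rails*, $s=\pm$. A rail is a short needle of atoms next to a compact *bias cluster*. Let $\Pi_x^s$ project on one excitation in needle $s$ of cell $x$ and none in the other needle, so that $\Pi_x^+\Pi_x^-=0$.

**Ergodicity breaking in the thermodynamic limit.** Our main result is the following.

**Theorem 1.** *Fix $C_6\ne0$, $\gamma>0$ and $0<\delta<1/2$. There exist $\Omega$, $\Delta$, a periodic arrangement with finitely many atoms per cell, constants $c,C>0$ and two initial states $\rho_\pm$, products over cells, with this property. On every $L\times L$ torus with $L\in4\mathbb N$ and nearest-image interactions, the solution of Eq. (1) started from $\rho_s$ satisfies*

$$\langle\Pi_x^s\rangle_t\ge1-\delta-C(1+\gamma t)e^{-cL}\tag{2}$$

*for all $x$ and $t$. The infinite lattice has two distinct stationary states $\omega_\pm$, with $\omega_s(\Pi_x^s)\ge1-\delta$ for all $x$.*

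No parameter depends on $L$. The proof is in the **Supplementary Materials (SM)**.

**One-way interactions from Rydberg clusters.** A bias cluster is driven so strongly that it acts as a static half excitation. Its steep potential gives each atom of the adjacent needle a chosen detuning, so the needle has an absorption band of any desired shape. Blockade allows one excitation per cell. When it decays, the cell quickly refills into whichever rail is resonant, and the new excitation dephases within the band and stays there.

The bit $s$ is thus stored in the position of an excitation, as in quantum-dot cellular automata [20]. To first order, a neighbor senses a displacement along the bond joining them, but not one across it. We displace the rails vertically on even sites and horizontally on odd sites. Even cells then sense their horizontal neighbors, odd cells sense their vertical neighbors, and neither is sensed in return. We call these two neighbors $y,y'$ the *inputs* of $x$. The bands are shaped so that each decay triggers the update

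$$s_x\to\begin{cases}\min(s_y,s_{y'}),&x\text{ even},\\ \max(s_y,s_{y'}),&x\text{ odd}.\end{cases}\tag{3}$$

This rule erodes islands of $-$ from above and below, and islands of $+$ from the sides. Both phases therefore repair themselves.

**Limit cycles.** The same clusters give oscillations under a constant drive.

**Theorem 2.** *There is an absolute constant $C$ with this property. For each sufficiently large $N_c$ there are $\Omega$, $\Delta$ and a finite arrangement of $2N_c$ rails such that, for every $\theta_0$ and $r_0\in[3/32,5/32]$, some initial state gives*

$$\Big|\frac1{N_c}\sum_j\langle n_j\rangle_t-2-\sqrt2\,r(t)\sin\big(\gamma t+\theta_0+\tfrac\pi4\big)\Big|\le C\sqrt{\frac{1+\gamma t}{N_c}}\tag{4}$$

*for $0\le\gamma t\le N_c$, where $r(t)=\frac18+(r_0-\frac18)e^{-\gamma t}$.*

The amplitude relaxes to a fixed value, while the phase is remembered for a number of periods proportional to $N_c$.

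**Stability of the non-ergodic phase.** Theorem 1 needs neither a symmetry nor fine tuning. It remains true under all sufficiently small changes of the Rabi frequencies, detunings, decay rates and positions, which may vary from atom to atom, and under weak dephasing (SM, Sec. VI). The two states therefore coexist on an open set of parameters, unlike at a first-order transition.

**Summary.** Clustering alone can make Eq. (1) non-ergodic in two dimensions, and can sustain limit cycles for arbitrarily many periods. These are existence results. The arrangements are engineered and involve separations of scale far beyond present experiments, so we do not claim that the random vapor of Ref. [2] is non-ergodic in this strict sense. In Theorem 2 the parameters depend on $N_c$, and the atom number grows at least exponentially with it. An infinite oscillation lifetime at fixed parameters remains open.

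---

# Supplementary Materials

Complex conjugation followed by $J_j\to-J_j$ reverses the signs of $\Delta$ and $C_6$. Rescaling length and time then lets us choose $C_6>0$ and $\gamma$ freely. Distances between lattice points use the maximum norm, except inside the potential.

We first prove stability for an ideal cell, and then transfer it to atoms in five steps. We treat the $+$ phase. The $-$ phase follows by exchanging signs, parities and axes.

## I. The ideal cell

### A. Definition

A *cell model* assigns to each $x\in\mathbb Z^2$ a Hilbert space, a Hamiltonian, jump operators, projectors $\Pi_x^s$ and a pure reference state for each phase. Some jumps are recorded as photons with label $s$. Each cell carries commuting Hermitian *charges*, located within $1/10$ of $x$, whose norms sum to at most $Q$. Charges $q,q'$ of different cells at distance $r$ have energy $C_6qq'/r^6$. For atoms, the charges are the $n_j$.

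Fix small $\kappa,g>0$, with $1/\kappa$ an even integer. For a large integer $R$ put

$$u=R^{-3},\qquad C_6=\frac1{6u},\qquad\gamma=R^{-12},\qquad t_0=R^9.\tag{S1}$$

Rail $s$ sits at $x+su\mathbf v_x$. Here $\mathbf v_x=(-1)^{\lfloor x_2/2\rfloor}(0,1)$ if $x_1+x_2$ is even, and $\mathbf v_x=(-1)^{\lfloor x_1/2\rfloor}(1,0)$ otherwise.

The ideal cell has an empty state $|0\rangle$, bright states $|s,i\rangle$ of energy $\epsilon_{s,i}$, and *frozen* states $|s\rangle$. Each bright state couples to $|0\rangle$ with amplitude $g$, and jumps to $|s\rangle$ at rate $\kappa$. Every excited state of rail $s$ decays to $|0\rangle$ at rate $\gamma$, emitting a photon $s$. The rail has occupation $n_s=\Pi^s$ and charge $n_s+\frac12$. The reference state is $|+\rangle$.

Coherences between a frozen state and any other state never affect photons or occupations. We may therefore also record the freezing jumps. Each cell is then either frozen with a definite label, or *active*.

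### B. The update rule

Suppose that all other cells within distance $R$ of $x$ are frozen with labels $s_y$, and omit more distant charges. Put $h_0=2C_6\sum_{y\ne0}|y|^{-6}$. Expanding in $u$, the level shift of rail $s$ is

$$h_s=h_0+\sum_ys_y\frac{(x-y)\cdot\mathbf v_y}{|x-y|^8}+O(1/R).$$

The term linear in the displacement of $x$ has canceled by inversion symmetry. The two inputs have the same coefficient $c_x=\pm1$, and the other two nearest neighbors have coefficient zero. The remaining coefficients sum in absolute value to at most $\frac14+8\sum_{k\ge2}k^{-6}<0.39$. Hence, for large $R$,

$$h_s=h_0+c_x(s_y+s_{y'}+\vartheta_s),\qquad|\vartheta_s|\le\tfrac12.\tag{S2}$$

For each $k\in\{-2,0,2\}$, take the rail that rule (3) assigns to the input sum $k$. Give it bright levels $-h_0-c_x(k+j\kappa)$ for all integers $j$ with $|j\kappa|\le\frac12$.

We use the golden rule in its standard finite-dimensional form [21]. Restrict the generator to operators that are block diagonal in the frozen labels. At $g=\gamma=0$, its kernel is spanned by the configurations without bright excitations, and all other eigenvalues have real part at most $-\kappa/2$. The first-order term vanishes on this kernel. As $g\to0$ with $\gamma=O(g^2)$, the dynamics on times $O(g^{-2})$ therefore converges to a Markov chain with filling rates

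$$\Gamma_s=\sum_i\frac{g^2\kappa}{(\epsilon_{s,i}+h_s)^2+\kappa^2/4}.\tag{S3}$$

The convergence is uniform for detunings in a compact set.

By (S2), the correct rail has a level within $\kappa/2$ of resonance, so its rate is at least $2g^2/\kappa$. The wrong rail has at most $3/\kappa$ levels, each detuned by at least 1, so its rate is at most $3g^2$. This proves:

**Lemma 1.** *For any $\varepsilon_1>0$ one can choose $\kappa$, $g$ and $t_1$ such that, for all large $R$, an empty cell in a static field (S2) freezes into the correct rail within time $t_1$ with probability at least $1-\varepsilon_1$.*

## II. Faults in the photon record

### A. Walks

Divide time into windows $\nu=0,1,\dots$ of length $T=K/\gamma$, where $K$ is a large constant. Let $\sigma_x(t)$ be the label of the first photon from $x$ after time $t$.

An *update* of $x$ is an emission time or time $0$. An emission at $t$ is *correct* if $\sigma_x(t)$ is given by rule (3) applied to $\sigma_y(t),\sigma_{y'}(t)$. The update at time $0$ is correct if $\sigma_x(0)=+$.

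The point $\xi=(x,\nu)$ is *faulty* if either of the following holds:

- $x$ or one of its inputs emits nothing in one of the windows $\nu-1,\nu,\nu+1$ (ignoring window $-1$).
- An update of $x$ in window $\nu$ is incorrect.

This depends only on the record within distance 1 of $\xi$.

Give each point two nodes $\xi^\uparrow,\xi^\downarrow$, with heights $2x_2+b_x$ and $2x_2-b_x$. Here $b_x=3$ for even $x$ and $b_x=4$ for odd $x$. A *walk* is a sequence of nodes in which consecutive points are within distance 2. Each step must either raise the height by at least 1, or be a *fault step* $\xi^\uparrow\to\xi^\downarrow$ at a faulty point. A fault step loses at most 8.

The *gain* of a walk is its total change of height. Its modulus is at most 8 plus twice the end-to-end distance. A *circuit at* $\xi$ is a walk from $\xi^\uparrow$ to $\xi^\downarrow$, and has negative gain. Circuits are an asynchronous form of Toom's cycles [15,17].

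**Lemma 2.** *On a torus, with the record extended periodically, an update at $\xi$ with $\sigma\ne+$ implies a circuit at $\xi$ that uses no later window.*

*Proof.* Use induction on the time order of updates. If $\xi$ is faulty, take the fault step. Otherwise the update is correct, and the last updates of both inputs lie in the same or the preceding window.

If $x$ is even, one of these updates, at a point $\chi$, has $\sigma=-$. Go from $\xi^\uparrow$ to $\chi^\uparrow$, follow its circuit, and go from $\chi^\downarrow$ to $\xi^\downarrow$. Both new steps gain 1.

If $x$ is odd, both updates have $\sigma=-$, at $\chi_1$ above and $\chi_2$ below. Join their circuits by the steps $\xi^\uparrow\to\chi_1^\uparrow$, $\chi_1^\downarrow\to\chi_2^\uparrow$ and $\chi_2^\downarrow\to\xi^\downarrow$. These gain 1, 2 and 1. ∎

Let $0<\alpha\le1$ and $\ell\ge8$. A walk is *$(\alpha,\ell)$-slack* if it stays within $2\ell$ of its start, ends at distance at least $\ell$ from it, and gains less than $\alpha\ell$. Tile space-time by boxes of side $\ell$. A box is *$\alpha$-bad* if such a walk starts in it. Boxes are *separated* if their grid coordinates are congruent modulo 9.

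### B. Stable models

Our bounds must hold whatever happens outside the region considered. A process *follows* a model on a family of disjoint space-time cubes with a common time span if, during that span:

1. The cells in the cubes evolve and interact as the model prescribes.
2. The rest of the system has arbitrary open dynamics, including instantaneous channels. It acts on a cell only through the potential of charges located outside that cell's cube.
3. For each cell $x$ in the cubes, $C_6\sum_y(Q_y-Q)_+|x-y|^{-6}\le a$. Here $Q_y$ is the total norm of the charges near $y$ that act on $x$, and $a$ is a tolerance.

The state at the start of the span is arbitrary, unless the cubes reach $t=0$. In that case they are cut off there and their cells start in the reference state. These conditions pass to subcubes. Bounds for disjoint time spans multiply, by conditioning on the past.

A model is *stable*, with constants $(\alpha,\delta,a,c,\ell_0)$, if the following hold for all $\ell\ge\ell_0$.

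**(A)** If a process follows the model on the $3\ell$-neighborhoods of $k$ separated $\ell$-boxes, they are all $\alpha$-bad with probability at most $e^{-c\ell k}$.

**(B)** If it follows the model on the $5\ell$-neighborhood of $\xi=(x,\nu)$, a circuit at $\xi$ of radius at most $\ell$ exists with probability at most $\delta$. Moreover $\langle\Pi_x^+\rangle_t\ge\mathbb P(E_{x,t})-\delta$ for $t$ in window $\nu$. Here $E_{x,t}$ is the event that the next photon of $x$ comes within $2T$ and has label $+$.

The next lemma is a renormalization step in the spirit of Ref. [22].

**Lemma 3.** *There is $p(\alpha)>0$ with this property. Suppose that, for one $\ell$, any $k$ separated boxes are all $\alpha$-bad with probability at most $p(\alpha)^k$ whenever the model is followed on their $4\ell$-neighborhoods. Then (A) holds for $\alpha/4$ at every scale $\ell'\ge50\ell/\alpha$, with bound $2^{-k\ell'/\ell}$.*

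*Proof.* Cut an $(\alpha/4,\ell')$-slack walk into legs as follows. If the current $\ell$-box is $\alpha$-bad, first skip to the walk's last visit to that box. Then follow the walk until it has moved a distance $\ell$, or has ended.

Each leg moves at most $2\ell$ and loses at most $5\ell$. A complete leg from a good box gains at least $\alpha\ell$. Let there be $n$ complete legs, of which $b$ start in bad boxes. These $b$ boxes are distinct. We have $\ell'\le2\ell(n+1)$ and

$$\tfrac12\alpha\ell(n+1)>(n-b)\alpha\ell-5\ell(b+1).$$

Since $n\ge24/\alpha$, this gives $b\ge\alpha n/24$.

There are at most $C^n$ choices for the sequence of boxes and its bad members, with $C$ absolute. Bad boxes coming from different large boxes are distinct, and a fraction $9^{-3}$ of all of them is separated. A union bound gives

$$\Big[\sum_{n\ge\ell'/2\ell-1}\big(Cp^{\alpha/(24\cdot9^3)}\big)^n\Big]^k,$$

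which is at most $2^{-k\ell'/\ell}$ for small $p$. ∎

## III. Control of coherent perturbations

### A. Domination by random kicks

A change of a Hamiltonian or of a jump operator adds terms $A\rho B^\dagger+B\rho A^\dagger$ to the generator, possibly accompanied by a recorded jump. Call $w=2\|A\|\|B\|$ the *size* of such a term. The following lemma takes the place of fault-path expansions such as that of Ref. [23].

**Lemma 4.** *Replace each of these terms by a suitable channel on the same subsystems, applied at Poisson rate $w$. Then every event $E$ of the record obeys $\mathbb P(E)\le e^W\mathbb P_{\rm kick}(E)$, where $W$ bounds $\int\sum w\,dt$. The terms may be switched on and off according to the past record.*

*Proof.* Rescale so that $\|A\|=\|B\|$. Adding the completely positive map $(A-B)\rho(A-B)^\dagger$ turns the term into $A\rho A^\dagger+B\rho B^\dagger$. Since $A^\dagger A+B^\dagger B\le w$, a further completely positive map makes this $w$ times a channel.

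Thus the kicked generator plus $\sum w$ exceeds the original generator by a completely positive map. In the Dyson expansion in this map, every term gives nonnegative weight to $E$, and the zeroth term gives $\mathbb P(E)$. ∎

For a Hamiltonian term, the Kraus operators of the kick are functions of that term.

### B. Transfer of stability

An *extension* of a model $\mathcal M$ has a larger cell space with an invariant *code* subspace. On that subspace it reproduces the photons, the projectors $\Pi^s$ and the couplings of $\mathcal M$. It also has a bounded operator $\Lambda$ that vanishes on the code, is at least 1 on its complement and commutes with the charges. Under on-site Heisenberg evolution we require $\Lambda(t)\le e^{-\gamma t}\Lambda$.

A model $\mathcal M'$ with charge bound $Q'\ge Q$ is *$\eta$-close* to $\mathcal M$ on a given size of cube if each such cube has a unitary within $\eta$ of the identity with the following effect. Conjugation turns any process following $\mathcal M'$ into one following an extension of $\mathcal M$, plus perturbations. Each perturbation touches at most two cubes, and their integrated size is at most $\eta$ per cube. The reference vectors of each cube must agree within $\eta$.

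**Lemma 5.** *For any $\alpha,\delta'>0$ there is $\eta>0$ with this property. Let $\mathcal M$ be stable with constants $(\alpha,\delta,a,c,\ell_0)$, and let $\ell\ge\max(\ell_0,1/\eta)$ satisfy*

$$e^{-c\ell}\le\eta,\qquad\ell^3\|\Lambda\|e^{-K\ell}\le\eta,\qquad C_6(Q'-Q)\ell^{-4}\le\eta a.\tag{S4}$$

*If $\mathcal M'$ is $\eta$-close to $\mathcal M$ on cubes of side up to $20\ell^{3/2}$, then $\mathcal M'$ is stable with $\alpha/4$, $\delta+\delta'$ and $a/2$.*

*Proof of (A).* Take $k$ separated boxes in one time layer, and let the cubes be their $4\ell$-neighborhoods. Conjugate and apply Lemma 4, at a cost $e^{O(\eta k)}$. At $t=0$ also use

$$|\psi\rangle\langle\psi|\le(1+\eta)|\psi_0\rangle\langle\psi_0|+(1+\eta^{-1})|\psi-\psi_0\rangle\langle\psi-\psi_0|.$$

This treats the error in the reference state as a kick of probability $O(\eta)$.

After $\ell$ windows, measure in each cube whether all its cells are in the code. Since $\rho\le2[P\rho P+(1-P)\rho(1-P)]$ for any projector $P$, this costs $2^k$. Cubes cut off at $t=0$ start in the code and need no such measurement. Each bad box now belongs to one of three classes.

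- *Its cube is kicked.* Hitting $k_1$ given cubes takes at least $k_1/2$ kicks, which has probability at most $(C\eta)^{k_1/2}$.
- *Its cube is not kicked, but a cell is outside the code.* Condition on the kicks and choose one cell in each of $k_2$ such cubes. The product of their operators $\Lambda$ commutes with all interactions, so its mean is at most $(\|\Lambda\|e^{-K\ell})^{k_2}$. Summing over the choices gives $(C\eta)^{k_2}$.
- *Neither occurs.* The process then follows $\mathcal M$ on the $3\ell$-neighborhood. Indeed, all charges that can exceed $Q$ are at distance at least $\ell$, so (S4) gives condition 3. By (A) for $\mathcal M$, $k_3$ such boxes are bad with conditional probability at most $\eta^{k_3}$.

Summing over the $3^k$ assignments gives $(C\sqrt\eta)^k$. Lemma 3 now yields (A) for $\mathcal M'$.

*Proof of (B).* Put $r=\lceil\ell^{3/2}\rceil$ and use the $6r$-neighborhood of $\xi$ as a single cube. By Duhamel's formula, dropping the perturbations changes probabilities and $\langle\Pi^+\rangle$ by $O(\eta)$. After $r$ windows the state is within $O(\sqrt\eta)$ in trace norm of a code state. Hence (B) for $\mathcal M$ gives the bound on $\langle\Pi^+\rangle$, and controls circuits of radius at most $r$, up to $O(\sqrt\eta)$.

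Split a circuit of radius $r'>r$ at its farthest point. One half has negative gain and is slack at scale $r'$, so one of 27 boxes of side $r'$ is bad. These events have total probability at most $27\sum_{r'>r}2^{-r'/\ell}$, which tends to zero with $\eta$. Take $2r$ as the new $\ell_0$. ∎

## IV. Stability of the ideal cell

**Lemma 6.** *For any $\varepsilon>0$ one can choose $K,\kappa,g$ such that the following holds for all large $R$. Let a process follow the ideal model, with $a=1/R$, on cubes containing the $(R+3)$-neighborhood of a finite set $S$. Then all points of $S$ are faulty with probability at most $\varepsilon^{|S|}$.*

*Proof.* Call two emissions *close* if they occur within distance $R$ and time $t_0$ of each other, the same cell included. Define five mishaps at $(x,\nu)$.

- *Delay:* some cell within $R$ of $x$ stays active, without a jump, during an interval of length $t_0$ ending in window $\nu$.
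- *Silence:* there is no delay, and $x$ emits nothing in the window.
- *Burst:* $x$ emits more than $K^2$ photons in the window.
- *Crowding:* an emission of $x$ in the window is close to another emission.
- *Misfire:* one of the first $K^2$ emissions of $x$ in the window starts a trial that fails.

A *trial* starts if all other cells within $R$ are frozen. It is abandoned at any further emission within $R$. It fails if $x$ freezes into the wrong rail or is still active after time $t_1$.

Without these mishaps, every emission starts a successful trial. A frozen cell keeps its label until it emits that label, so the update is correct. Every fault therefore has a mishap within distance 1. By the pigeonhole principle, it suffices to prove the stated bound for each type of mishap, with arbitrarily small $\varepsilon$.

*Silence and burst.* A silent cell is frozen after the first $t_0$ of the window, and frozen cells emit at rate $\gamma$. This gives the bound $e^{-K|S|/2}$. Every cell emits with conditional intensity at most $\gamma$, so the emissions can be embedded in independent Poisson processes of rate $\gamma$. Bursts are therefore dominated by independent events whose probability vanishes as $K\to\infty$. Fix $K$ large.

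*Crowding.* Choose a crowded emission for each point of $S$, and a close partner for each. The resulting graph has a spanning forest without isolated vertices, with $j\ge|S|/2$ edges. Root each tree at a chosen emission.

In the Poisson process, each root has expected weight $K$ and each edge has weight $\mu=O(R^2\gamma t_0)=O(1/R)$. There are at most $2^{|S|}$ choices of roots and $8^j$ shapes of forest. The probability is at most $(2K)^{|S|}\sum_{j\ge|S|/2}(8\mu)^j$.

*Misfire.* During each trial, apply Lemma 4 to the couplings of $x$ to charges beyond distance $R$. Their total size is $O(1/R)$, so $W=O(K^2t_1|S|/R)$. The kicks are functions of the charges. They leave frozen cells unchanged, and each affects at most two trials.

An unkicked trial is an isolated evolution from $|0\rangle$ in the field (S2). By Lemma 1, failures of such trials are dominated by independent events of probability $\varepsilon_1$. Either half the points of $S$ have a kicked trial, or half have an unkicked failure. The probability is thus at most

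$$e^W2^{|S|}\big[(CK^2t_1/R)^{|S|/4}+(K^2\varepsilon_1)^{|S|/2}\big].$$

Choose $\varepsilon_1$ small, and then $R$ large.

*Delay.* We bound the probability that $k$ given active cells make no jump during a time $t$. In each cell choose a bright state $|b\rangle$, and put $e=|0\rangle\langle b|$ and $F=1-i\beta e$. Since $e^2=0$,

$$FAF^{-1}=A-i\beta[e,A]+\beta^2eAe.$$

Apply this similarity to the no-jump evolution of the $k$ cells. The rest of the system evolves in a trace-preserving way.

The drive acquires the term $-i\beta g|0\rangle\langle0|$, an $O(\beta)$ term within the bright space, and an $O(\beta^2)$ multiple of $e$. Each energy or charge acquires an $O(\beta)$ relative multiple of $e$. The total strength of the energies and couplings of a cell is $O(R^3)$.

Let $p_0,p_B$ be the empty and bright weights of a cell in the transformed state $\tilde\rho$. Cauchy–Schwarz gives $|\mathrm{Tr}\,\tilde\rho\,(e\otimes O)|\le\|O\|\sqrt{p_0p_B}$. Therefore

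$$\frac d{dt}\mathrm{Tr}\tilde\rho\le\sum_{\rm cells}\Big[-\kappa p_B-2\beta gp_0+C\beta R^3\sqrt{p_0p_B}+C\beta p_B\Big].$$

Take $\beta$ to be a small constant times $R^{-6}$. The right side is then at most $-k\beta g\,\mathrm{Tr}\tilde\rho$. Undoing $F$, the probability is at most $(2e^{-\beta gt})^k$.

A delay covers a full slot of a fixed time grid with spacing $t_0/2$. Select $|S|/CR^2$ points of $S$ far enough apart that their pairs of cell and slot must differ. Each has only polynomially many pairs to choose from, and $\beta gt_0$ is of order $R^3$. The probability is at most $[\mathrm{poly}(R)e^{-cR^3}]^{|S|/CR^2}$, whose $|S|$-th root tends to zero. ∎

Stability now follows by counting. Erasing loops makes a walk self-avoiding without changing its gain, and its fault steps then occur at distinct points. A walk with $n$ steps, $f$ of them fault steps, gains at least $n-9f$. A $(\frac14,\ell)$-slack walk has $n\ge\ell/2$, hence $f>n/18$. The same inequality holds for a circuit.

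There are at most $500^n$ walks with marked fault steps from a given node. For $\ell\ge2R$ and small $\varepsilon$, Lemma 6 bounds the probability in (A) by

$$\Big[2\ell^3\sum_{n\ge\ell/2}(500\,\varepsilon^{1/18})^n\Big]^k\le2^{-\ell k}.$$

The same sum over $n\ge1$ bounds the probability of a circuit. A cell frozen at time $t$ next emits its own label, and it is active with probability at most $\gamma t_0+o(1)$. This gives (B).

The ideal model is therefore stable with $\alpha=\frac14$, $c=\ln2$, $\ell_0=2R$ and any prescribed $\delta$, for all large $R$.

## V. From ideal cells to atoms

We apply Lemma 5 five times. We repeatedly use the Schrieffer–Wolff transformation in fixed finite dimension. Let $H=G+A$, and suppose that a part $A_1$ of $A$ connects only eigenvectors of $G$ whose energies differ by at least $\lambda$. The anti-Hermitian solution of $[X,G]=-A_1$ has norm $O(\|A_1\|/\lambda)$, and

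$$e^XHe^{-X}=H-A_1+O(\|A\|\|A_1\|/\lambda).\tag{S5}$$

### A. Finite blockade between rails

Give each rail its own empty, bright and frozen states, and add the energy $Bn_+n_-$, where $B=C_6/(2u)^6=R^{21}/384$. Use (S5) to remove the drive into doubly occupied states. The result extends the ideal model, with $\Lambda=n_+n_-$ and $Q'=Q$.

The unitary differs from the identity by $O(R^{-21})$ per cell, and the remaining energies and couplings are $O(R^3)$. The perturbations thus have size $O(R^{-18})$ per cell. Take $\ell=2R$. Their integrated size on the cubes of Lemma 5 is

$$O(R^{9/2}\cdot R^{12}\cdot R^{-18})=O(R^{-3/2}).$$

The lemma applies for large $R$, which we now fix.

In each remaining step, $Q'$ and $\|\Lambda\|$ are fixed first, then $\ell$, and only then is the limit taken. It therefore suffices that the errors tend to zero on a fixed cube.

### B. Freezing from a band of levels

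We reverse the pseudomode construction [24]. Replace each bright state of energy $\epsilon_i$ by a copy of $L^2(\mathbb R)$ with Hamiltonian $\epsilon_i-i\partial_z$. Couple $|0\rangle$, with amplitude $g$, to $f_i(z)=\sqrt\kappa\,e^{\kappa z/2}\mathbf 1_{z<0}$. All excited states decay to $|0\rangle$ at rate $\gamma$.

Free evolution maps $f_i$ to $e^{-i\epsilon_it-\kappa t/2}f_i$ plus a wave on $z>0$. That wave never couples back, and parts emitted at different times are orthogonal. So the span of $|0\rangle$, the $f_i$ and the waves on $z>0$ is invariant and reproduces the rail exactly, with those waves representing the frozen state.

Take this span as the code, and let $\Lambda$ be the sum over rails of the complementary projectors. The shift cannot increase $\Lambda$, the drive commutes with it, and decay reduces it at rate $\gamma$.

The spectral measure of $f=g\bigoplus_if_i$ has a positive density, a sum of Lorentzians. For small $\Omega$, divide a large energy interval into bins of measure $\Omega^2/4$. Replace the energy by a constant $\epsilon_j$ on bin $j$, and drop the part of $f$ outside the interval. Both changes tend to zero in operator norm if $\Omega\to0$ and the interval grows slowly enough.

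The span of $|0\rangle$ and the binned pieces of $f$ is now invariant. On it, the rail consists of finitely many perfectly blockaded atoms with distinct energies $\epsilon_j$ and common Rabi frequency $\Omega$. As reference state take $f$, evolved freely for a long time, binned and normalized. It lies in this span and is arbitrarily close to a frozen state.

### C. Needles

Keep a static charge $\frac12$ at each rail point, and put atom $j$ at height $d_j$ above it, where

$$\Delta=\frac{C_6}{2d^6},\qquad\frac{C_6}{2d_j^6}=\Delta+\epsilon_j-\frac B2.$$

Let $d\to0$. Including the static charge of the other rail, the energy of atom $j$ tends to $\epsilon_j$. The interaction between the two needles tends to $B$, and all charges approach the rail points. The spacings within a needle are nonzero and $O(d^7)$, so its internal interactions diverge.

Use (S5) to remove the drive into multiply excited states of a needle. Let $N$ count the excitations of the needle. The operator $\Lambda=N\mathbf 1_{N\ge2}$, summed over needles, commutes with the resulting Hamiltonian. It decays at rate at least $\gamma$, because a sector with $N$ excitations jumps at rate $\gamma N$ and each jump lowers $\Lambda$ by at least 1.

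### D. Static charges from driven superatoms

Replace each static charge by a two-level system $b$ with detuning $\Delta$, decay rate $\gamma$, Rabi frequency $\lambda=\sqrt M\,\Omega$ and charge $n_b=(1+\sigma_b^z)/2$. Its photons are not recorded. Let $V_{bj}$ be its interaction with needle atom $j$. In each cube take

$$X=-\frac i{2\lambda}\sum_{b,j}V_{bj}\,\sigma_b^yn_j,$$

where both indices run over that cube.

The commutator of $X$ with $\frac\lambda2\sum_b\sigma_b^x$ cancels $\frac12\sum V_{bj}\sigma_b^zn_j$. All other changes are $O(1/\lambda)$. The needles then see a static charge $\frac12$ from every bias in their own cube.

We assign the bias systems to the rest of the system. Their remaining action is on other cubes, as external charges, which condition 2 allows. Here $\Lambda=0$ and $Q'$ is independent of $M$, so Lemma 5 applies as $M\to\infty$.

### E. Bias clusters

Replace each two-level bias by $M$ atoms at distinct points of a ball whose radius tends to zero. Use (S5) to remove the drive into multiply excited states, and move the charges to the center.

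The ground state and the symmetric singly excited state form a code with Rabi frequency $\sqrt M\,\Omega$ and decay rate $\gamma$. Let $\Lambda$ be the excitation number restricted to the complement of this code. It decays at rate at least $\gamma$, as in step C.

The model is now exactly Eq. (1), with period 4 in both directions. It is stable with arbitrarily small $\delta$.

## VI. Proof of Theorem 1

On the torus, the atoms follow this model on every cube of side below $L/2$. Let $t$ lie in window $\nu$. By Lemma 2, $E_{x,t}$ occurs unless there is a circuit at $(x,\nu)$ or $(x,\nu-1)$ that uses no window after $\nu$. By (B), circuits of radius at most $r=\lfloor L/30\rfloor$ have total probability at most $2\delta$.

A larger circuit has a half with negative gain and end-to-end distance above $r$. Cut this half into successive legs that move a distance $\ell=\lfloor\alpha r/10\rfloor$. For large $L$ there are at least $5/\alpha$ complete legs. If none were slack, the gain would be at least $5\ell-(2\ell+8)>0$. So one of at most $L^2(\nu+1)$ inequivalent boxes is bad. By (A) and (B),

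$$\langle\Pi_x^+\rangle_t\ge1-3\delta-L^2(\nu+1)e^{-c\ell}.$$

After renaming constants, this is Eq. (2).

The pair interactions are summable. The power series for the evolution of a local observable therefore converges for short times uniformly in $L$, and contractivity extends the limit $L\to\infty$ to all times (see also Ref. [25]). In this limit $\langle\Pi_x^s\rangle_t\ge1-\delta$ for all $t$. Any weak limit point of the time averages is stationary and obeys the same bound. Since $\Pi_x^+\Pi_x^-=0$, the two limits differ. ∎

One more application of Lemma 5, with the identity as unitary and $\Lambda=0$, proves the robustness stated in the main text.

## VII. Proof of Theorem 2

### A. Arbitrary filling rates

Place $2N_c$ single ideal rails at generic points. For each rail $x$, the shift $h_x(\mathbf n)$ then takes distinct values on distinct configurations $\mathbf n$ of the others. Indeed, each coincidence is the zero set of a nonzero analytic function of the positions.

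Given any positive rates $\Gamma_x(\mathbf n)$, provide one bright level for each $\mathbf n$, with energy $-h_x(\mathbf n)$ and squared coupling $\kappa\Gamma_x(\mathbf n)/4$. Choose $\kappa$ small, and then scale all the rates and $\gamma$ to zero together. By (S3), the occupations approximate arbitrarily well, for $\gamma t\le N_c$, the Markov chain that fills at rate $\Gamma_x(\mathbf n)$ and empties at rate $\gamma$.

Now apply steps B–E of Sec. V to this finite system, omitting the terms with $B$ and starting in the code. By Duhamel's formula, each step changes the populations on this time interval by an arbitrarily small amount.

Start each bias in the equal mixture of its two code states. As $\lambda\to\infty$, the averaged dynamics commutes with the common rotation of the biases about $\sigma^x$. The initial state is invariant under this rotation, so $\langle n_b\rangle\to\frac12$.

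### B. The oscillator

Split the rails into two equal groups with excited fractions $m_1,m_2$, and put $\zeta=(m_1-\frac12)+i(m_2-\frac12)$. On the annulus $\frac1{16}\le|\zeta|\le\frac3{16}$ define

$$D_1+iD_2=\gamma\Big[i\zeta-\big(|\zeta|-\tfrac18\big)\frac\zeta{|\zeta|}\Big],\qquad\Gamma_a=\frac{D_a+\gamma m_a}{1-m_a}.$$

Here $|D_a|<\gamma/5$ and $m_a\ge5/16$, so the rates are positive and bounded. Outside the annulus take $\Gamma_a=\gamma$. Inside it the mean drift of $m_a$ is $D_a$, whose flow is $\zeta_*(t)=r(t)e^{i(\theta_0+\gamma t)}$.

We use the standard martingale estimate for such chains [26]. Start within $1/N_c$ of $\zeta_*(0)$, and let

$$\Phi=\big(|\zeta|-r(t)\big)^2+1-\cos(\arg\zeta-\theta_0-\gamma t).$$

The drift does not increase $\Phi$. Jumps have size $1/N_c$ and total rate $O(\gamma N_c)$, so their Taylor remainder contributes $O(\gamma/N_c)$. Stopping at the exit from the annulus gives $\mathbb E\Phi\le C(1+\gamma t)/N_c$. An exit requires $\Phi\ge32^{-2}$. Hence

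$$\mathbb E|\zeta(t)-\zeta_*(t)|^2\le C(1+\gamma t)/N_c.$$

The needles hold $N_c(1+\mathrm{Re}\,\zeta+\mathrm{Im}\,\zeta)$ excitations, and the biases hold $N_c$ on average. This gives Eq. (4). ∎
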